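\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\SFVS}{\textsc{Subset FVS}\xspace}
\newcommand{\ESFVS}{\textsc{Edge Subset FVS}\xspace}

\title{A short proof of the polynomial kernel for\\ Subset Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsc{Subset Feedback Vertex Set} one has to delete at most $k$ vertices from an undirected graph so that no remaining cycle passes through a prescribed set $S$. Hols and Kratsch (STACS '16, TOCS '18) obtained a randomized kernel with $\Oh(k^9)$ vertices. To bound $|S|$ they use ten reduction rules, an auxiliary problem with pair constraints, a constant-factor approximation, Gallai's $A$-path theorem, and matroid parity.

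We give a short proof of their theorem that needs none of these. The set $S$ is reduced by a single rule, whose analysis is a pigeonhole argument on a tree. Apart from Hall's theorem and maximum flows, the only result we use without proof is the randomized representation of gammoids. If the rule is started from the known $8$-approximation, the kernel improves to $\Oh(k^7)$ vertices.
\end{abstract}

\section{Introduction}

An instance of \textsc{Subset Feedback Vertex Set} (\SFVS) consists of an undirected graph $G=(V,E)$, a set $S\subseteq V$, and an integer $k$. The task is to decide whether at most $k$ vertex deletions can destroy every cycle through $S$. The case $S=V$ is \textsc{Feedback Vertex Set}, which has kernels with $\Oh(k^2)$ vertices~\cite{Thomasse,Iwata}.

Fixed-parameter tractability of \SFVS is due to Cygan et al.~\cite{CPPW} and to Kawarabayashi and Kobayashi~\cite{KK}, and Wahlstr\"om~\cite{Wahlstrom} brought the running time down to $4^k|V|^{\Oh(1)}$. The question of a polynomial kernel was raised in~\cite{CPPW} and settled by Hols and Kratsch~\cite{HK}. Both of these papers work with the equivalent problem \ESFVS, in which $S$ is a set of edges.

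\begin{theorem}[Hols and Kratsch~\cite{HK}]\label{thm:main}
\SFVS and \ESFVS have randomized polynomial kernelizations with $\Oh(k^9)$ vertices. No-instances are always mapped to no-instances, and on yes-instances the error probability can be made exponentially small in the input size.
\end{theorem}

The proof in~\cite{HK} has two parts. One uses the matroid tools of Kratsch and Wahlstr\"om~\cite{KW20} to reach $\Oh(|S|^2k)$ vertices. The other, which is the more involved, reduces $|S|$ to $\Oh(k^4)$. It starts from the $8$-approximation of Even et al.~\cite{ENZ} and passes to a more general problem with constraints on vertex pairs. It then applies ten rules, which rely on flowers found by matroid parity, a matching in an auxiliary forest, and blocking sets from Gallai's theorem. We know of no later simplification or smaller kernel for general graphs.

\subparagraph{Our work.}
We give a short proof of Theorem~\ref{thm:main} with the same division into two parts.

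The first part (Section~\ref{sec:kernel}) is a condensed form of the argument of Hols and Kratsch, and the ideas in it are theirs and those of~\cite{KW20}. Rooting a forest shortens the exchange argument to one paragraph. In place of the representative sets lemma of Lov\'asz~\cite{Lovasz} and Marx~\cite{Marx} we write down one linear form. This is the usual tensor version of Lov\'asz's argument; see, e.g.,~\cite{KoanaKumabe}.

The second part (Section~\ref{sec:reduce}) is where the proof differs. Given any solution $Z$, we mark $\Oh(k^2)$ edges of $S$ for each $y\in Z$ and show that an unmarked edge can be dropped from $S$. The edges considered for $y$ have one end attached to $y$, so if $y$ is not deleted then almost all of their other ends must be separated from each other. This forces the deletion of every vertex that has many disjoint paths to these ends. Without such vertices, the ends still connected to $y$ lie on a tree of small degree, and there can be only $\Oh(k^2)$ of them. The marked edges themselves enforce these deletions, so we never have to delete a vertex or record a constraint.

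The number of marks per vertex does not depend on $|Z|$. Hence a solution of size $\Oh(k^2)$ is good enough for Theorem~\ref{thm:main}, and a greedy procedure finds one. Starting from the $8$-approximation instead gives $|S|=\Oh(k^3)$ and a kernel with $\Oh(k^7)$ vertices.

Some ingredients of the second part are also borrowed. The forest of bubbles, and the use of many disjoint paths through $S$-edges to force one of two vertices, come from Cygan et al.~\cite{CPPW}; they reach $|S|=\Oh(k^3)$ within iterative compression, where one may branch on the known solution. Dropping one irrelevant edge from $S$ at a time is also the strategy of~\cite{HK}. Our greedy procedure adapts the textbook fact that, at minimum degree three, a small feedback vertex set contains one of the $\Oh(k)$ vertices of largest degree~\cite[Section~3.3]{book}.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges. Let $(G,S,k)$ be an instance of \ESFVS with $G=(V,E)$ and $1\le k\le |V|$; other values of $k$ are trivial. For $M\subseteq E$, an \emph{$M$-cycle} is a cycle with an edge in $M$. A \emph{solution} is a set $X\subseteq V$, of any size, such that $G-X$ has no $S$-cycle. The endpoints of the edges in $S$ are called \emph{terminals}. We write $T$ for the set of terminals and $H$ for the graph $(V,E\setminus S)$.

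The \emph{bubbles} of a set $X\subseteq V$ are the components of $H-X$. If $X$ is a solution, then every $S$-edge of $G-X$ is a bridge of $G-X$. Contracting the bubbles therefore turns $G-X$ into a forest whose edges are the $S$-edges of $G-X$. This is the \emph{bubble forest} of $X$.

The two versions of the problem translate into each other without changing $k$~\cite{CPPW}. To pass to the edge version, take all edges incident with the prescribed vertices. To pass back, subdivide each $S$-edge once and prescribe the $|S|$ new vertices. Subdivision does not change the optimum, since in a solution a subdividing vertex can be replaced by an endpoint of the original edge.

\subparagraph{Parameterized complexity.}
A \emph{kernelization} maps an instance with parameter $k$, in polynomial time, to an equivalent instance whose size and parameter are bounded by a function of $k$. It is \emph{polynomial} if that function is a polynomial. A \emph{randomized} kernelization may violate the equivalence with small probability.

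\subparagraph{Gammoids.}
In a digraph, a vertex set $U$ is \emph{linked} to a vertex set $T$ if there are $|U|$ vertex-disjoint paths from $T$ to $U$, where paths of length zero are allowed. The linked sets form a matroid called a gammoid. Its representation is our only use of randomness.

\begin{theorem}[Marx~\cite{Marx}; in this form, {\cite[Corollary~1]{KW14}}]\label{thm:gammoid}
Given a digraph $D$, a set $T\subseteq V(D)$, and $\varepsilon>0$, one can compute vectors $a(u)\in\mathbb{Q}^{|T|}$ for $u\in V(D)$, in randomized time polynomial in the size of $D$ and $\log(1/\varepsilon)$, such that the following holds with probability at least $1-\varepsilon$. For every $U\subseteq V(D)$, the vectors $a(u)$ with $u\in U$ are linearly independent if and only if $U$ is linked to $T$.
\end{theorem}

\section{Kernelization for parameter \texorpdfstring{$|S|+k$}{|S|+k}}\label{sec:kernel}

In this section we compute a set $W$ of $\Oh(|S|^2k)$ vertices that contains a solution of size at most $k$ if there is one. Then we bypass all other vertices.

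\subparagraph{Analyzing solutions.}
Call a solution $X$ \emph{preferred} if $|X|\le k$ and, subject to this, $|X\setminus T|$ is minimum. Let $D$ be the digraph obtained from $H$ by replacing every edge with two opposite arcs and adding two new vertices $v'$ and $v''$ for each $v\in V$. These two vertices receive arcs from all neighbours of $v$ in $H$ and have no outgoing arcs. The next lemma distinguishes a non-terminal of a preferred solution from all vertices outside that solution.

\begin{lemma}\label{lem:link}
Let $X$ be a preferred solution and $x\in X\setminus T$. There is a set $I\subseteq V$ of size $|T|-2$ such that, in $D$, the set $I\cup\{x',x''\}$ is linked to $T$, but $I\cup\{v',v''\}$ is not linked to $T$ for any $v\in V\setminus X$.
\end{lemma}

The proof combines Hall's theorem with an exchange argument. A \emph{terminal bubble} is a bubble that contains a terminal.

\begin{lemma}\label{lem:exchange}
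If $X$ is a preferred solution, then every nonempty $Y\subseteq X\setminus T$ is adjacent to at least $|Y|+2$ terminal bubbles of $X$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the set of terminal bubbles adjacent to $Y$, and suppose that $|\mathcal{K}|\le|Y|+1$. Root the trees of the bubble forest so that some member of $\mathcal{K}$ is a root, unless $\mathcal{K}$ is empty. For every non-root member of $\mathcal{K}$, put an endpoint of the $S$-edge to its parent into a set $Y'$. Then $|Y'|\le|Y|$ and $Y'\subseteq T$. As $X$ is preferred, $(X\setminus Y)\cup Y'$ is not a solution, so some $S$-cycle $C$ avoids it. This cycle meets $Y$, and no $S$-edge is incident with $Y$. Hence some component $P$ of $C-Y$ is a path in $G-X$ that contains an $S$-edge and has both ends adjacent to $Y$. It traces a path of positive length in the bubble forest, both ends of which belong to $\mathcal{K}$. In a rooted forest, such a path uses the edge from one of its ends to the parent of that end. Thus $P$ meets $Y'$, a contradiction.
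\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $U=(X\setminus T)\cup\{x',x''\}$. A nonempty subset of $U$ arises from a nonempty set $Y\subseteq X\setminus T$, by identifying $x'$ and $x''$ with $x$, and has at most $|Y|+2$ elements. By Lemma~\ref{lem:exchange} and Hall's theorem, we can therefore assign distinct terminal bubbles $K_u$ to the elements $u\in U$ so that $D$ has an arc from $K_u$ to $u$. For each $u\in U$ take a shortest path from a terminal of $K_u$ through $K_u$ to $u$. These paths are disjoint, and their only terminals are their first vertices. Let $R$ be the set of first vertices, and let
\[
I=X\cup(T\setminus R).
\]
Since $R\cap X=\emptyset$ and $|R|=|X\setminus T|+2$, we have $|I|=|T|-2$. The chosen paths, together with paths of length zero at $T\setminus R$, link $I\cup\{x',x''\}$ to $T$.

Now suppose that $I\cup\{v',v''\}$ is linked to $T$ for some $v\in V\setminus X$. The paths ending in $v'$ and $v''$ avoid $I$, so they start in $R$ and avoid $X$. Apart from their last vertices, both lie in the bubble that contains $v$. But no bubble contains two vertices of $R$.
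\end{proof}

\subparagraph{Selecting a basis.}
Apply Theorem~\ref{thm:gammoid} to $D$ and $T$. Identify $V$ with $\{1,\dots,|V|\}$ and put
\[
w(v)=a(v')\otimes a(v'')\otimes(1,v,\dots,v^{k-1})\in\mathbb{Q}^{|T|^2k}\qquad(v\in V).
\]
By Gaussian elimination, find $W_0\subseteq V$ such that the vectors $w(v)$ with $v\in W_0$ form a basis of the span of all $w(v)$. Let $W=W_0\cup T$. Then $|W|\le|T|^2k+|T|=\Oh(|S|^2k)$.

\begin{lemma}\label{lem:basis}
If the algorithm of Theorem~\ref{thm:gammoid} succeeds, then $W$ contains every preferred solution.
\end{lemma}

\begin{proof}
Let $X$ be preferred and $x\in X\setminus T$. Take $I$ from Lemma~\ref{lem:link}, and let $A$ be the matrix with columns $a(u)$ for $u\in I$. Consider
\[
\varphi(v)=\det\bigl(a(v'),\,a(v''),\,A\bigr)\cdot\prod_{u\in X\setminus\{x\}}(v-u).
\]
The determinant is bilinear in $a(v')$ and $a(v'')$, and the product is a polynomial in $v$ of degree less than $k$. So there is a linear form that maps $w(v)$ to $\varphi(v)$ for all $v\in V$. The determinant vanishes for $v\notin X$, the product vanishes for $v\in X\setminus\{x\}$, and neither vanishes for $v=x$. Hence $w(x)$ is not in the span of the other vectors $w(v)$, and so $x\in W_0$.
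\end{proof}

\subparagraph{Shrinking the graph.}
Let $H'$ be the simple graph on $W$ in which two vertices are adjacent if $H$ has a path between them with no internal vertex in $W$. Obtain $G'$ from $H'$ by adding the edges of $S$. An $S$-edge and a parallel edge of $H'$ are kept as two different edges.

\begin{lemma}\label{lem:torso}
A set $X\subseteq W$ is a solution for $(G,S)$ if and only if it is a solution for $(G',S)$.
\end{lemma}

\begin{proof}
Two vertices of $W\setminus X$ are connected in $H-X$ exactly when they are connected in $H'-X$. Since $T\subseteq W$, the same is true of $G-X-e$ and $G'-X-e$ for every $e\in S$. Thus $e$ lies on a cycle of $G-X$ exactly when it lies on a cycle of $G'-X$.
\end{proof}

The instance $(G',S,k)$ has $\Oh(|S|^2k)$ vertices. By Lemma~\ref{lem:torso}, it is a no-instance whenever $(G,S,k)$ is one, whatever the random choices. By Lemmas~\ref{lem:basis} and~\ref{lem:torso}, it is a yes-instance with probability at least $1-\varepsilon$ whenever $(G,S,k)$ is one.

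\section{Bounding the size of \texorpdfstring{$S$}{S}}\label{sec:reduce}

This section is deterministic. We first subdivide every $S$-edge twice and keep only the middle edge in $S$, so that $S$ is a matching. After that, neither $G$ nor $k$ changes.

\subparagraph{Finding a starting solution.}
The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. It is zero for forests. Deleting a vertex of degree at most one leaves it unchanged, and deleting a vertex of degree $d\ge1$ from a loopless graph lowers it by at most $d-1$.

\begin{lemma}\label{lem:start}
In polynomial time we can find a solution $Z$ with $|Z|\le4k^2+2k$, or conclude that there is no solution of size at most $k$.
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$ and proceed in rounds. In each round, extend a spanning forest of $H-Z$ by $S$-edges to a spanning forest $F$ of $G-Z$. Let $S'$ consist of the $S$-edges of $G-Z$ outside $F$, and let $m=|S'|$. The $S$-edges in $F$ form a forest on the bubbles of $Z$, so every $S$-cycle of $G-Z$ uses an edge of $S'$. If $m\le2k$, add one endpoint of each edge of $S'$ to $Z$ and return $Z$.

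Otherwise obtain $Q$ from $F+S'$ by repeatedly deleting vertices of degree at most one, and let $d(v)$ denote degrees in $Q$. Add to $Z$ all vertices of $Q$ with $d(v)-2\ge m/(2k)$. The cycle rank of $Q$ is $m$, so the nonnegative numbers $d(v)-2$ sum to at most $2m$. Hence at most $4k$ vertices are added.

Suppose that $X$ is a solution of size at most $k$. Every cycle of $Q$ is an $S$-cycle, so $Q-X$ is a forest. Therefore some $x\in X\cap V(Q)$ has $d(x)-1\ge m/k$, and then $d(x)-2\ge m/(2k)$ because $m>2k$. So every round that does not return adds a new vertex of $X$ to $Z$. If $k+1$ rounds pass without returning, we may thus conclude that no such $X$ exists.
\end{proof}

\subparagraph{The reduction rule.}
Let $Z$ be any solution, and root each tree of its bubble forest. Every $S$-edge $e$ of $G-Z$ joins a parent bubble to a child bubble. Denote the child bubble by $L_e$, and write $e=\{s_e,t_e\}$ with $t_e\in L_e$. The bubbles $L_e$ are pairwise disjoint, and the vertices $s_e$ are distinct because $S$ is a matching.

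For $y\in Z$, let $S_y$ be the set of $S$-edges $e$ of $G-Z$ such that $y$ is adjacent to $L_e$ in $H$. Call $b\in V$ a \emph{$y$-hub} if $H$ contains $2k+2$ paths from $b$ to $\{s_e\mid e\in S_y\}\setminus\{b\}$ that pairwise share only $b$. This can be tested by a maximum flow computation. For each $y\in Z$ we mark a set $M_y\subseteq S_y$ in two steps.
\begin{enumerate}
\item Let $B_y$ be the set of all $y$-hubs, or any $k+1$ of them if there are more. For each $b\in B_y$, fix $2k+2$ paths as above and mark the edges $e$ at whose vertices $s_e$ they end.
\item Among all $e\in S_y$ for which $H-B_y$ contains a path from $y$ to $s_e$, mark $2k^2+2k+2$ edges, or all of them if there are fewer.
\end{enumerate}

\begin{description}
\item[Rule:] If an $S$-edge $e$ of $G-Z$ lies in none of the sets $M_y$, remove $e$ from $S$ but keep it in $G$.
\end{description}

\subparagraph{Safety of the rule.}
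The following lemma is the core of the reduction.

\begin{lemma}\label{lem:mark}
Let $y\in Z$, and let $X$ be a set of at most $k$ vertices such that $G-X$ has no $M_y$-cycle. If $e\in S_y$ and $H-X$ contains a path from $y$ to $s_e$, then $e\in M_y$.
\end{lemma}

\begin{proof}
The path shows that $y\notin X$. Call an edge $f\in M_y$ \emph{intact} if $L_f$ avoids $X$. All but at most $k$ edges of $M_y$ are intact. We observe that
\begin{equation}\label{eq:sep}\tag{$*$}
\text{no component of $H-X$ contains $s_f$ and $s_g$ for distinct intact edges $f,g$.}
\end{equation}
Otherwise we could walk in $H-X$ from $s_f$ to $s_g$, cross $g$, and continue through $L_g$, $y$, and $L_f$ to $t_f$. This walk avoids $X$ and does not use $f$, so $f$ would lie on a cycle of $G-X$.

First we show that $B_y\subseteq X$. Suppose that $b\in B_y\setminus X$. Of the $2k+2$ paths fixed for $b$, at most $k$ meet $X$, and at most $k$ belong to edges that are not intact. Two paths remain, and they contradict~\eqref{eq:sep}. So $B_y\subseteq X$. In particular $|B_y|\le k$, which means that $B_y$ contains all $y$-hubs.

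Next suppose that Step~2 marked $2k^2+2k+2$ edges $f$. Let $F$ be a minimal tree in $H-B_y$ that contains their vertices $s_f$. Every leaf of $F$ is such a vertex, so a vertex of degree at least $2k+2$ in $F$ would be a $y$-hub outside $B_y$. Hence $F$ has maximum degree at most $2k+1$, and $F-X$ has at most $2k^2+1$ components. At least $2k^2+2$ of the edges $f$ are intact and have $s_f\notin X$. Two of these vertices $s_f$ lie in the same component of $F-X$, which again contradicts~\eqref{eq:sep}.

Consequently Step~2 marked all of its candidates. Since $B_y\subseteq X$, the edge $e$ is one of them.
\end{proof}

\begin{lemma}\label{lem:safe}
If the rule removes $e$, then $(G,S)$ and $(G,S\setminus\{e\})$ have the same solutions of size at most $k$.
\end{lemma}

\begin{proof}
Every solution for $S$ is a solution for $S\setminus\{e\}$. Conversely, let $X$ be a solution for $S\setminus\{e\}$ with $|X|\le k$, and suppose that $G-X$ has an $S$-cycle $C$. Then $e$ is the only $S$-edge of $C$, so $C-e$ is a path in $H-X$ from $t_e\in L_e$ to $s_e\notin L_e$. Let $y$ be its first vertex outside $L_e$. Since $L_e$ is a component of $H-Z$, we have $y\in Z$ and $e\in S_y$. The rest of the path joins $y$ to $s_e$ in $H-X$, and $G-X$ has no $M_y$-cycle because $M_y\subseteq S\setminus\{e\}$. Lemma~\ref{lem:mark} gives $e\in M_y$, contrary to the choice of $e$.
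\end{proof}

\subparagraph{Applying the rule.}
We apply the rule exhaustively, one edge at a time, and recompute $H$, the bubbles, and the marks after each application. Throughout, $S$ remains a matching and $Z$ remains a solution. There are at most $|S|$ applications, and each takes polynomial time. In the end, every $S$-edge is marked or is one of the at most $|Z|$ edges of $S$ incident with $Z$. Hence
\begin{equation}\label{eq:size}
|S|\le|Z|\bigl((k+1)(2k+2)+(2k^2+2k+2)+1\bigr)\le4(k+1)^2|Z|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to the edge version and make $S$ a matching. Run the algorithm of Lemma~\ref{lem:start}, and output a fixed no-instance if it rejects. Otherwise $|Z|=\Oh(k^2)$, so by Lemma~\ref{lem:safe} and~\eqref{eq:size} the rule yields an equivalent instance with $|S|=\Oh(k^4)$. Section~\ref{sec:kernel} reduces it to $\Oh(|S|^2k)=\Oh(k^9)$ vertices. Only yes-instances can be mapped incorrectly, and we may take $\varepsilon=2^{-N}$ for an input of size $N$. Returning to the vertex version adds $|S|$ vertices.
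\end{proof}

Even et al.~\cite{ENZ} compute in polynomial time a solution for \SFVS of at most eight times the minimum size, and this carries over to the edge version by the translation in Section~\ref{sec:prelim}. If we use their algorithm in place of Lemma~\ref{lem:start}, we can reject unless $|Z|\le8k$. Then~\eqref{eq:size} gives $|S|\le32k(k+1)^2$, and the same proof shows the following.

\begin{theorem}
Theorem~\ref{thm:main} holds with $\Oh(k^7)$ in place of $\Oh(k^9)$.
\end{theorem}

\section{Conclusions}

One marking rule reduces the number of $S$-edges to $\Oh(k^2|Z|)$ for any known solution $Z$, while keeping every solution of size at most $k$. Together with one basis computation, this gives the kernel of Hols and Kratsch, and with a constant-factor approximation it gives $\Oh(k^7)$ vertices. A reduction to $\Oh(k^2)$ edges in $S$, as for \textsc{Feedback Vertex Set}, would lower the bound to $\Oh(k^5)$.

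Randomness is used only in Theorem~\ref{thm:gammoid}. Koana and Kumabe~\cite{KoanaKumabe} recently derandomized several kernels based on gammoids. Their selection theorem is stated for tuples with one element from each matroid, whereas Lemma~\ref{lem:basis} takes two elements from the same gammoid. We have not attempted to adapt it.

\end{document}
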